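\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assertion}[theorem]{Assertion}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Analytic saddle spheres and duality]{Analytic saddle spheres in $\Sp^3$: a short proof by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53A10, 53C42}
\keywords{Saddle surfaces, immersed spheres, pencils of equators, dual surface, Euler characteristic}

\begin{document}

\begin{abstract}
G\'alvez, Mira and Tassi proved that the equators are the only real analytic $2$-spheres immersed in $\Sp^3$ with non-positive extrinsic curvature. We give a short proof that uses neither principal line fields nor the geometry of the umbilic set. We slice the surface by a pencil of equators, and its Gauss map by the polar pencil. Unless the surface is totally geodesic, Euler's formula for these two slicings forces its Euler characteristic to be non-positive.
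\end{abstract}

\maketitle

\section{Introduction}

By a classical result of Almgren \cite{A}, see also Calabi \cite{Ca}, the only minimal $2$-spheres immersed in the round sphere $\Sp^3$ are the \emph{equators}, that is, the totally geodesic ones. The principal curvatures of a minimal surface satisfy $\kappa_1\kappa_2\leq 0$, and surfaces with this property are called \emph{saddle}. G\'alvez, Mira and Tassi discovered that, for real analytic surfaces, this inequality is all that Almgren's conclusion requires. The purpose of this note is to give a simpler proof of their theorem.

\begin{theorem}[\cite{GMT}]\label{th:main}
Let $\psi:\Sigma\to\Sp^3$ be a real analytic immersion of a $2$-sphere, with $\kappa_1\kappa_2\leq 0$ everywhere. Then $\psi$ is a diffeomorphism onto an equator.
\end{theorem}

The statement fails for $C^\infty$ spheres \cite[Section 3]{GMT}. It also fails in every positive genus, as Lawson's minimal surfaces \cite{L} show.

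The proof compares two numbers. Given a generic great circle $\Gamma$, let $d$ be the number of points where $\Sigma$ meets $\Gamma$, and let $d^*$ be the number of points whose tangent equator contains $\Gamma$. The equators through $\Gamma$ cut $\Sigma$ in a family of curves with $d$ base points and $d^*$ saddles, so
\[
\chi(\Sigma)=d-d^*.
\]
The Gauss map of $\Sigma$ parametrizes the \emph{dual surface}, which is again saddle, and duality exchanges $d$ and $d^*$. The dual surface may be very singular. However, we will see that its singularities can only contribute with one sign to the count. Thus, if $\kappa_1\kappa_2\not\equiv 0$,
\[
\chi(\Sigma)\leq d^*-d,
\]
and $\Sigma$ is not a sphere. The same count will cover the case $\kappa_1\kappa_2\equiv 0$.

Section \ref{sec:discussion} relates this argument to earlier work. Section \ref{sec:level} contains three elementary lemmas on functions of two variables, and Section \ref{sec:pencils} deduces Theorem \ref{th:main} from them.

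\section{Discussion of the proof}\label{sec:discussion}

The only earlier proof of Theorem \ref{th:main} that we know is the original one. It shows that curves of umbilics are geodesics, continues the principal directions across them, and rules out local and global monodromy of the resulting cross field. It then bounds the index at each remaining singularity, by a homotopy and a case analysis, and applies the Poincar\'e--Hopf theorem. None of these steps is needed here. In exchange, we do not recover the local description of the principal line fields in \cite[Theorem 5.1]{GMT}, which has independent interest.

We do share one ingredient with \cite{GMT}. In a projective chart, the surface is the graph of a function $h(x,y)$ with $\det D^2h\leq 0$, and then $h_x$ has no strict local extremum. This is a special case of a theorem of Hartman and Nirenberg \cite{HN}. We prove it in Lemma \ref{lem:max} by two standard devices, Stokes' theorem and a linear perturbation; Ge, Lai and Zhu \cite[Section 2]{GLZ} make a similar use of the first. The absence of extrema for a function of the Gauss map also underlies the index bound of Fontenele and Xavier \cite{FX} for isolated umbilics.

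The closest precedent for our global argument is Alexandrov's theorem \cite{Al} that a real analytic saddle function $u$ on $\R^3\setminus\{0\}$, homogeneous of degree one, is linear. This is Theorem \ref{th:main} for graphs over an equator. Alexandrov studies the support planes of the image of $\nabla u$, which is the dual surface; see also \cite{GM,HNY}. For a graph one can choose $\Gamma$ with $d^*=0$, and our second pencil then reduces to a height function on that image. For a general immersion the dual surface need not lie in an affine chart, and the comparison of $d$ with $d^*$ takes the place of the support planes.

The counting tools are also classical. Lemma \ref{lem:even} is the simplest case of Sullivan's parity theorem for real analytic sets \cite{S}. Lemma \ref{lem:count} is a version for pencils of the saddle count of Morse and Rad\'o; see Hoffman, Mart\'in and White \cite{HMW} for real-valued functions. Pencils of equators were used to study surfaces in $\Sp^3$ by Langevin and Rosenberg \cite{LR}, and Euler characteristics of hyperplane sections were linked to projective duality by Viro \cite{V}. Our contribution is to apply the count to both the surface and its Gauss map, and to observe that this suffices.

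\section{Level curves of analytic and saddle functions}\label{sec:level}

The first lemma says, in particular, that a level curve of an analytic function cannot simply stop. This is the property that fails for smooth functions.

\begin{lemma}\label{lem:even}
Let $u$ be a non-constant real analytic function on a disk, and let $p$ be a point of the disk. Near $p$, the set $\{u=u(p)\}$ consists of $p$ and an even number $v(p)\geq 0$ of disjoint regular arcs issuing from $p$. In particular, $v(p)\geq 2$ unless $u$ has a strict local extremum at $p$.
\end{lemma}

\begin{proof}
We may assume that $p=(0,0)$, $u(p)=0$ and $u(0,y)\not\equiv 0$. By the Weierstrass preparation theorem, $u$ has the same zeros near $p$ as a monic polynomial $P$ in $y$, with coefficients analytic in $x$, such that $P(0,y)$ is a power of $y$. After discarding repeated factors of $P$, its discriminant is non-zero for $0<|x|<\delta$, with $\delta$ small. So, over each of the intervals $(-\delta,0)$ and $(0,\delta)$, the real roots of $P$ form disjoint analytic graphs that tend to $p$. Non-real roots come in pairs, so on each side the number of graphs has the parity of $\deg P$. Hence the total is even. If it is zero, $u$ has constant sign on a punctured disk around $p$.
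\end{proof}

We call $v(p)$ the \emph{valence} of $u$ at $p$. It equals $2$ at a regular point and, by the Morse lemma, $4$ at a non-degenerate saddle.

\begin{lemma}\label{lem:count}
Let $\Sigma$ be a closed connected real analytic surface, and let $F:\Sigma\to\C$ be a real analytic map that has $0$ as a regular value. Let $n$ be its number of zeros, and $\Sigma'=\Sigma\setminus F^{-1}(0)$. Assume that $\arg F:\Sigma'\to\R/2\pi\Z$ is not constant, and denote its valence by $v_F$. Then $v_F=2$ outside a finite set, and
\begin{equation}\label{eq:count}
\chi(\Sigma)=n+\sum_{p\in\Sigma'}\Big(1-\frac{v_F(p)}{2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Put $\theta=\arg F$. As $\Sigma'$ is connected, $\theta$ is not constant on any open set. For small $\ep>0$, the set $\{|F|\leq\ep\}$ consists of $n$ disks, on each of which $F$ is a coordinate and $\theta$ is the polar angle. Hence the critical set of $\theta$ is compact. By Lemma \ref{lem:even}, applied in local coordinates to $\theta_x^2+\theta_y^2$, the function $\theta$ is locally constant on that set. So its critical values lie in a finite set $T$, say with $m\geq 1$ elements.

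The compact set $G=F^{-1}(0)\cup\theta^{-1}(T)$ is a finite graph, again by Lemma \ref{lem:even}. It contains all points with $v_F\neq 2$, and $m$ arcs of $G$ issue from each zero of $F$. Since every edge has two ends,
\[
\chi(G)=n\Big(1-\frac m2\Big)+\sum_{p\in\Sigma'}\Big(1-\frac{v_F(p)}{2}\Big).
\]

Let $J$ be one of the $m$ open intervals complementary to $T$. Over $J$, the restrictions of $\theta$ to the surface $\{|F|\geq\ep\}$ and to its boundary are proper submersions. So, by Ehresmann's fibration theorem, $\theta^{-1}(J)$ is the product of $J$ with a regular level set. This level set has exactly one end at each zero of $F$, so it consists of $n/2$ open arcs and finitely many circles. Therefore $\Sigma\setminus G$ consists of $mn/2$ open disks and finitely many open annuli. Euler's formula gives $\chi(\Sigma)=\chi(G)+mn/2$, which is \eqref{eq:count}.
\end{proof}

\begin{lemma}\label{lem:max}
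If a smooth function $h(x,y)$ satisfies $\det D^2h\leq 0$, then $h_x$ has no strict local extremum.
\end{lemma}

\begin{proof}
Otherwise, changing the sign of $h$ if needed, there are a closed disk $D$ with center $p$ and a constant $c$ such that $\max_{\partial D}h_x<c<h_x(p)$. Take a smooth function $\phi$ with $\phi=0$ on $(-\infty,c]$ and $\phi'>0$ on $(c,\infty)$. By Stokes' theorem,
\[
\int_D\phi'(h_x)\,\det D^2h\;dx\wedge dy=\int_{\partial D}\phi(h_x)\,dh_y=0.
\]
The integrand on the left is non-positive, so $\det D^2h=0$ on $W=D\cap\{h_x>c\}$. On the other hand, for small $\ep>0$ the maximum of $h_x-\ep y$ on $D$ is attained at a point of $W$, which is interior to $D$. At that point $h_{xx}=0$ and $h_{xy}=\ep$, so $\det D^2h=-\ep^2$, a contradiction.
\end{proof}

\section{Pencils of equators and duality}\label{sec:pencils}

\begin{theorem}\label{th:euler}
Let $\psi:\Sigma\to\Sp^3$ be a real analytic saddle immersion of a closed connected oriented surface. If $\psi$ is not totally geodesic, then $\chi(\Sigma)\leq 0$.
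\end{theorem}

\begin{proof}
Let $N:\Sigma\to\Sp^3$ be the unit normal and $II$ the second fundamental form. Differentiating $\la d\psi,N\ra=\la\psi,dN\ra=0$ gives $II_{jk}=\la\psi_{jk},N\ra=\la\psi,N_{jk}\ra$ in local coordinates. Hence, for each $p\in\Sigma$,
\begin{equation}\label{eq:hess}
\la\psi,N(p)\ra\ \text{ and }\ \la\psi(p),N\ra\ \text{ have a critical zero at $p$, with Hessian $II_p$.}
\end{equation}

View $\Sp^3$ in $\R^4=\C\times\C$, with its real inner product, and define $f,g:\Sigma\to\C$ by
\[
\psi=(f,\,\ast\,),\qquad N=(\,\ast\,,g).
\]
Let $d$ and $d^*$ be the numbers of zeros of $f$ and $g$. These are the numbers of the introduction for $\Gamma=\{0\}\times\Sp^1$. Let $r\in\{1,2\}$ be the maximum rank of $dN$, or equivalently of $II$. After a rotation of $\Sp^3$, we may assume:
\begin{enumerate}
\item[(i)] $0$ is a regular value of $f$ and of $g$;
\item[(ii)] $dN$ has rank $r$ at every zero of $f$.
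\end{enumerate}
Indeed, (i) says that $\psi$ is transverse to $\Gamma$ and $N$ is transverse to the polar circle $\Sp^1\times\{0\}$. The set where $dN$ has rank less than $r$ is the zero set of $\kappa_1\kappa_2$ if $r=2$, and of $\kappa_1^2+\kappa_2^2$ if $r=1$. By Lemma \ref{lem:even} it is a finite union of points and regular arcs, and (ii) says that the restriction of $\psi$ to each of them is transverse to $\Gamma$, i.e., misses $\Gamma$. Since $SO(4)$ acts transitively on $\Sp^3$, almost every rotation of a smooth map into $\Sp^3$ is transverse to a given submanifold, by the parametric transversality theorem \cite[Chapter 2, \S 3]{GP}. This gives (i) and (ii).

The maps $f$ and $g$ have no common zero. For if $g(p)=0$, the first component of $N(p)$ is a non-zero vector orthogonal to the image of $df_p$, and so $f(p)\neq 0$ by (i).

\begin{assertion}\label{ass:f}
$\chi(\Sigma)=d-d^*$.
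\end{assertion}

\begin{proof}
The function $\arg f$ is not constant, because $\psi(\Sigma)$ does not lie in an equator. Near a point $p$ with $f(p)\neq 0$, its level set through $p$ is $\{\la\psi,e\ra=0\}$, where $e$ is the unit vector of $\C\times\{0\}$ orthogonal to $\psi(p)$, unique up to sign. Now, $p$ is a critical point of $\la\psi,e\ra$ if and only if $e=\pm N(p)$, that is, if and only if $g(p)=0$. So $v_f(p)=2$ when $g(p)\neq 0$. At each of the $d^*$ zeros of $g$, the map $dN$ has rank two by (i). Thus $\kappa_1\kappa_2<0$ there, and $v_f=4$ by \eqref{eq:hess}. The assertion follows from \eqref{eq:count}.
\end{proof}

If $d=0$ we are done, so we assume $d>0$ and turn to the Gauss map.

\begin{assertion}\label{ass:g}
The function $\arg g$ is not constant, and $v_g\geq 2$ wherever $g\neq 0$. If $r=2$, then $v_g=4$ at each zero of $f$.
\end{assertion}

\begin{proof}
First let $p$ be a zero of $f$. Then $g(p)\neq 0$, and $\psi(p)$ is a unit vector of $\{0\}\times\C$ orthogonal to $N(p)$. So the level set of $\arg g$ through $p$ is, near $p$, the set $\{\la\psi(p),N\ra=0\}$. By (ii) we have $II_p\neq 0$, so \eqref{eq:hess} shows that $\arg g$ is not constant. If $r=2$, then $\kappa_1\kappa_2<0$ at $p$, and \eqref{eq:hess} gives $v_g(p)=4$. If $r=1$, then $dN$ has constant rank one near $p$. So $N$ is constant along a regular curve through $p$, and $v_g(p)\geq 2$.

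Now let $f(p)\neq 0$ and $g(p)\neq 0$. Rotating the two factors of $\C\times\C$ only adds a constant to $\arg g$, so we may assume that $f(p)>0$ and $g(p)\in i\R$. Introduce coordinates $(x,y,z)$ on an open hemisphere containing $\psi(p)$ by writing its points as
\[
\rho\,(1+iy,\;x+iz),\qquad \rho=(1+x^2+y^2+z^2)^{-1/2}.
\]
Since $\la\partial_z,N\ra=\rho\operatorname{Im}g\neq 0$ at $p$, a neighborhood of $p$ in $\Sigma$ is a graph $z=h(x,y)$. The normal $N$ is orthogonal to $X=\psi/\rho=(1+iy,\,x+ih)$ and to its first derivatives. Therefore
\[
II_{jk}=\rho\,\la X_{jk},N\ra=\rho\,(\operatorname{Im}g)\,h_{jk},
\qquad
0=\la X_x,N\ra=\operatorname{Re}g+h_x\operatorname{Im}g.
\]
The first identity gives $\det D^2h\leq 0$, and the second gives $h_x=-\cot(\arg g)$. By Lemma \ref{lem:max}, $\arg g$ has no strict local extremum at $p$. Hence $v_g(p)\geq 2$, by Lemma \ref{lem:even}.
\end{proof}

We finally apply \eqref{eq:count} to $g$. By Assertion \ref{ass:g}, no term of the sum is positive. If $r=1$, then $g$ has no zeros by (i), and so $\chi(\Sigma)\leq 0$. If $r=2$, each of the $d$ zeros of $f$ contributes $-1$, and Assertion \ref{ass:f} yields
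\[
\chi(\Sigma)\leq d^*-d=-\chi(\Sigma).\qedhere
\]
\end{proof}

\begin{corollary}[Theorem \ref{th:main}]
A real analytic saddle immersion of a $2$-sphere into $\Sp^3$ is a diffeomorphism onto an equator.
\end{corollary}

\begin{proof}
Since $\chi(\Sp^2)=2$, the immersion is totally geodesic by Theorem \ref{th:euler}. So $N$ is constant, and $\psi$ is a local diffeomorphism into the equator $\Sp^3\cap N^\perp$. By compactness it is a covering map, and the equator is simply connected.
\end{proof}

\end{document}
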